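\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sE}{{\mathbb{E}}}
\newcommand{\sP}{{\mathbb{P}}}
\newcommand{\sN}{{\mathbb{N}}}
\newcommand{\ind}{{\mathbb{I}}}
\newcommand{\St}{{\mathcal{S}}}
\newcommand{\MM}{{\mathcal{M}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{GREM-like K processes with a continuum of levels:\\ aging with full replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We let the number $n$ of levels of the GREM-like K process diverge while its exponents fill the range of a continuous Parisi function $\zeta$. For critical normalizing constants, and on every time scale exponential in $n$, we obtain as limit a Markov process on a continuous cascade with Poissonian barriers. This process ages. Its two-time overlap depends only on the ratio of the times, has a continuous spectrum, and relaxes logarithmically. We also identify the empirical measure of the dynamics exactly: it is a continuous Ruelle cascade, governed by an explicit dynamical Parisi function that differs from $\zeta$. For supercritical constants we find a continuum of separated time scales. The overlap limits carry over to a spin flip dynamics of the GREM with slowly diverging depth.
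\end{abstract}

\section{Introduction}

At low temperature, the Gibbs measure of the Generalized Random Energy Model (GREM)~\cite{der} is described by a Ruelle cascade~\cite{rue,bk}. This is a random measure on the leaves of a tree of depth $n$, governed by exponents $0<\alpha_1<\dots<\alpha_n<1$. The case of greatest interest for spin glasses is \emph{full replica symmetry breaking}, in which there is a continuum of levels. It is reached by setting $\alpha_k=\zeta(k/n)$, for a continuous increasing \emph{Parisi function} $\zeta$, and letting $n\to\infty$. In equilibrium this limit is classical~\cite{bs}. The present article is about the dynamics.

Trap models on such trees were proposed by Bouchaud and Dean~\cite{bd}, who treated finitely many levels and left open the passage to a continuous tree, and by Sasaki and Nemoto~\cite{sn}. For fixed depth, Fontes, Gava and Gayrard~\cite{fgg} showed that the model of~\cite{sn} has a scaling limit, the GREM-like K process, which extends the one level process of~\cite{fm}. Fontes and Gayrard~\cite{fg} derived it from a spin dynamics of the two level GREM, and Fontes and Hern\'andez~\cite{fh} obtained scaling limits for the model of~\cite{bd}.

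Two earlier works let the depth diverge. Gayrard and G\"un~\cite{gg} proved aging for the model of~\cite{sn}, with arcsine laws whose indices are products of the $\alpha_k$, and then took the infinite depth limit of the correlation function. Fontes and Peixoto~\cite{fp} constructed the limit of the K process for a fixed sequence of exponents with $\sum_k(1-\alpha_{k+1})/(1-\alpha_k)<\infty$. In both cases nontriviality comes from exponents that accumulate at $1$. For a Parisi function with range inside $(0,1)$, the products in~\cite{gg} vanish exponentially fast and the condition of~\cite{fp} has no counterpart. To our knowledge no nontrivial limiting dynamics was known in this case.

Our goal is to construct that dynamics and describe how it ages. With the normalizing constants of~\cite{fp}, which turn out to be critical, we prove the following on each time scale $e^{\vartheta n}$, $\vartheta>0$.
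\begin{itemize}
\item The K process converges to a Markov process on a tree with a continuum of levels (Theorem~\ref{thm:conv}).
\item The overlap between its positions at times $t_w$ and $t_w+t$ has a law that depends only on $t/t_w$ and charges every interval. For $t\ll t_w$, the probability of a change of state is of order $1/\log(t_w/t)$ (Theorem~\ref{thm:aging}).
\item The fractions of time spent in the clusters of the tree form a continuous Ruelle cascade. Its Parisi function is not $\zeta$ but
\[
\chi(q)=\zeta(q)\exp\Big\{-\int_q^1\frac{\rho}{\zeta}\Big\},
\]
where $\rho$ is computed from a scalar differential equation (Theorem~\ref{thm:emp}).
\end{itemize}
Thus the aging system, averaged over time, is organized exactly like an equilibrium system with full replica symmetry breaking, but with a different order parameter. Theorem~\ref{thm:emp} also covers supercritical constants, which include constants of order one. There each value of the overlap has its own time scale, as in the physical pictures of Sompolinsky~\cite{som} and of Cugliandolo and Kurchan~\cite{ck}; see also~\cite[Section II.C]{bd}. Theorem~\ref{thm:spin} transfers the overlap limits to a reversible single spin flip dynamics of the GREM.

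Here are the main ideas. We do not take limits of clocks. We observe the process at the points of a Poisson process, extending the use of exponential waiting times in~\cite{bd}. The observed chain has a simple form: it climbs towards the root until some vertex stops it, and then descends at random. After the children of each vertex are reordered, the stopping and descending probabilities become independent between vertices, and their law at each level depends on one number. These numbers obey a recursion, which becomes our differential equation. Along a typical path, each level is a substantial barrier with probability of order $1/n$, so the barriers form a Poisson process in the limit. The spectral theorem takes us back from Poisson times to fixed times.

To identify the empirical measure we multiply the observation rate by independent random factors attached to the clusters. The dynamics responds to this perturbation as a Ruelle cascade does. This is a dynamical use of the stochastic stability of~\cite{ac} and of the invariance in~\cite{bs}. The one level prototype of the result is the theorem of Pitman and Yor~\cite{py} on interval partitions of a stable subordinator.

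Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:prel} treats finite depth, and Section~\ref{sec:env} derives the limiting environment. In Section~\ref{sec:conv} we prove convergence and aging, and in Section~\ref{sec:emp} we identify the empirical measure. Section~\ref{sec:spin} deals with the spin dynamics.

\section{Model and main results}\label{sec:model}

Let $\sN_*=\{1,2,\dots\}$. Fix $n$, exponents $0<\alpha_1<\dots<\alpha_n<1$ and constants $c_1,\dots,c_n>0$. The vertices of the tree are the words $v$ over $\sN_*$ of length $|v|\le n$. The root is $\emptyset$, the children of $v$ are the words $vi$, and $x|_k$ is the ancestor at level $k$ of a leaf $x\in\sN_*^n$. We identify a vertex with the set of leaves below it.

Independently for each $v$ with $|v|=k-1<n$, let $\gamma(v1)>\gamma(v2)>\cdots$ be the points of a Poisson process of intensity $c_kt^{-1-\alpha_k}dt$ on $(0,\infty)$. Let $\bar\gamma(v)$ be the product of the $\gamma$'s along the path to $v$. Almost surely $\sum_v\bar\gamma(v)<\infty$. The probability on the leaves proportional to $\bar\gamma$ is the \emph{Ruelle cascade} with exponents $\alpha_1,\dots,\alpha_n$.

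\begin{definition}
A \emph{visit} to a leaf $x$ lasts an exponential time of mean $\gamma(x)$. A visit to a vertex $v$ with $1\le|v|<n$ uses an exponential amount of local time, of mean $\gamma(v)$. In this local time, each child of $v$ is visited at the points of a Poisson process of rate one, and the visit to $v$ is the concatenation of these visits. The root has a single visit, with infinite local time. All these variables are independent.

Real time elapses only at the leaves, and each visit to a leaf occupies an interval $[a,b)$. The \emph{GREM-like K process} $X_n(t)$ is the leaf visited at time $t$, with $X_n(t)=\infty$ if there is none.
\end{definition}

This is the process of~\cite{fgg,fp}, described by its visits instead of its clocks. We write $\sP$ for the joint law and $\sP_\gamma$ for the law given the environment. The \emph{overlap} of two leaves is
\[
Q_n(x,y)=n^{-1}\max\{k:x|_k=y|_k\}.
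\]

From now on $\zeta:[0,1]\to(0,1)$ is a $C^1$ function with $\zeta'>0$, and $\alpha_k=\zeta(k/n)$. The constants $c_k$ depend on $n$, and $t_n$ is the time scale of observation. Given a continuous $\kappa:[0,1]\to(0,\infty)$ and a number $\vartheta>0$, we consider two regimes as $n\to\infty$. The \emph{critical regime} is
\begin{equation}\label{eq:C}
\max_k|nc_k-\kappa(k/n)|\to0,\qquad \frac{\log t_n}{n}\to\vartheta .
\end{equation}
The \emph{supercritical regime} is, for some $\omega_n\to\infty$,
\begin{equation}\label{eq:S}
\max_k\Big|\frac{\log(nc_k)}{\omega_n}-\kappa(k/n)\Big|\to0,\qquad \frac{\log t_n}{n\omega_n}\to\vartheta .
\end{equation}

\begin{remark}
The constants of~\cite{fp} are $c_k=\alpha_k/\Gamma(1-\alpha_k/\alpha_{k+1})$. With $\alpha_{n+1}=\zeta(1)+\zeta'(1)/n$, they are critical, with $\kappa=\zeta'$. The choice $c_k=\alpha_k$ is supercritical, with $\omega_n=\log n$ and $\kappa=1$.
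\end{remark}

In the critical regime, define $\ell$ and $\rho$ on $[0,1]$ by
\begin{equation}\label{eq:ode}
\ell'=\frac1\zeta\log\Big[\frac{\kappa}{\zeta'}\big(1-e^{-\zeta'\ell}\big)\Big],\quad \ell(1)=\vartheta,
\qquad\rho=\frac{\zeta'}{e^{\zeta'\ell}-1}.
\end{equation}
The right hand side of the differential equation is negative for small $\ell$ and bounded for $\ell$ away from $0$. So the solution exists on $[0,1]$ and is positive, and $\rho$ is continuous and positive.

The K process and its limit will be described by the same structure.

\begin{definition}
A \emph{barrier system} consists of a countable set $\St$, a probability $\mu$ charging every point of $\St$, and a countable family of \emph{barriers}. A barrier $w$ is a nonempty subset of $\St$ carrying a level $q_w\in[0,1]$ and a strength $h_w$. One barrier, the root, equals $\St$ and has level $0$ and strength $1$. The others have positive level and strength in $(0,1)$. The barriers containing a given point have distinct levels and summable strengths, and they are nested, decreasing as the level increases.
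\end{definition}

Let $\phi(x)$ be the product of $1-h_w$ over the non-root barriers containing $x$. Let $\phi_w$ be the same product over the non-root barriers $w'\supseteq w$ with $q_{w'}\le q_w$. Define
\begin{equation}\label{eq:K}
K(x,y)=\sum_{w\ni x,y}h_w\,\frac{\phi(x)}{\phi_w}\,\frac{\mu(y)}{\mu(w)} .
\end{equation}
In words, every barrier containing $x$ tosses a coin with probability $h_w$ of heads. We select the deepest barrier $w$ showing heads, that is, the one of largest level, and draw $y$ from $\mu(\cdot\,|\,w)$.

The stochastic matrix $K$ is reversible with respect to $m=\mu/\phi$. In $\ell^2(m)$ we have $\|\phi\|\le1$ and
\begin{equation}\label{eq:form}
\langle f,Kf\rangle=\sum_w\frac{h_w}{\mu(w)\phi_w}\Big(\sum_{x\in w}\mu(x)f(x)\Big)^2\ \ge\ \langle f,\phi\rangle^2 .
\end{equation}
In particular the spectrum of $K$ lies in $[0,1]$. For $t>0$, the functions $g_t(z)=e^{-t(1/z-1)}$ and $\tilde g_t(z)=g_t(z)/z$, extended by $0$ at $z=0$, are continuous on $[0,1]$. Put
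\begin{equation}\label{eq:semigroup}
P_t=g_t(K),\qquad \nu_t(y)=\langle\ind_y,\tilde g_t(K)\phi\rangle .
\end{equation}
Since $\phi\perp\ker K$ by~\eqref{eq:form}, the spectral theorem gives
\begin{equation}\label{eq:CK}
P_sP_t=P_{s+t},\quad \nu_sP_t=\nu_{s+t},\quad \int_0^\infty\! e^{-t}P_t\,dt=K,\quad\int_0^\infty\! e^{-t}\nu_t\,dt=\mu .
\end{equation}
We call the system \emph{Markovian} if every $P_t$ is stochastic and every $\nu_t$ is a probability. Its \emph{associated process} is then the Markov process with entrance law $(\nu_t)_{t>0}$ and semigroup $(P_t)$.

We now build the limiting system. Write $(a)_d=a(a+1)\cdots(a+d-1)$. For $0\le\beta\le\alpha<1$, the PD$(\alpha,-\beta)$ law gives a partition $\pi$ of $d$ points into blocks of sizes $d_1,\dots,d_r$ the probability~\cite{pit}
\begin{equation}\label{eq:eppf}
\frac{\prod_{i=1}^{r-1}(i\alpha-\beta)}{(1-\beta)_{d-1}}\prod_{j=1}^r(1-\alpha)_{d_j-1}.
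\end{equation}
For $r\ge2$, dividing by $\alpha-\beta$ and letting $\beta\uparrow\alpha$ gives
\[
\Delta_\alpha(\pi)=\frac{\alpha^{r-2}(r-2)!}{(1-\alpha)_{d-1}}\prod_{j=1}^r(1-\alpha)_{d_j-1}.
\]

\begin{definition}\label{def:limit}
Let $(\Pi(q))_{q\in[0,1]}$ be the process of partitions of $\sN_*$ with the following law. The partition $\Pi(0)$ is PD$(\zeta(0),0)$. The restriction to any finite set is a Markov chain in which the blocks evolve independently, and a block splits according to $\pi$ at rate $(\zeta'(q)+\rho(q))\Delta_{\zeta(q)}(\pi)$.

Given $\Pi$, the non-root barriers form a Poisson process. Each block of $\Pi(q)$ becomes a barrier of level $q$ and strength $h$ with intensity
\begin{equation}\label{eq:barriers}
\rho(q)\,h^{-1}(1-h)^{\zeta(q)-1}\,dh\,dq,\qquad 0<h<1 .
\end{equation}
The states are the blocks of $\Pi(1)$, labeled by $\sN_*$ in the order of their least elements, and $\mu(x)$ is the asymptotic frequency of $x$. The overlap $Q(x,y)$ is the level at which $x$ and $y$ separate in $\Pi$, with $Q(x,x)=1$. We call this structure the \emph{continuous cascade with barriers}.
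\end{definition}

The splitting rates inherit consistency from~\eqref{eq:eppf}, so $\Pi$ exists. For $\rho=0$ it would be the description of Ruelle's cascade as a fragmentation, see Basdevant~\cite{bas}.

Let $\mu_n$ be the $\sP_\gamma$-law of $X_n$ at an independent exponential time of mean $t_n$. Label the leaves by $\sN_*$ in their order of appearance in an i.i.d.\ sample from $\mu_n$.

\begin{theorem}[Convergence]\label{thm:conv}
Assume~\eqref{eq:C}. The continuous cascade with barriers is almost surely a Markovian barrier system. Let $Y$ be its associated process. For all times $0<s_1<\dots<s_r$, the overlaps $Q_n(x,y)$ and the quenched probabilities
\[
\sP_\gamma\big(X_n(t_ns_1)=x_1,\dots,X_n(t_ns_r)=x_r\big),
\]
indexed by all labels, converge jointly in distribution to their counterparts for $Y$. In particular
\[
\big(Q_n(X_n(t_ns_i),X_n(t_ns_j))\big)_{i,j}\Rightarrow\big(Q(Y(s_i),Y(s_j))\big)_{i,j}.
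\]
\end{theorem}

We call $Y$ the \emph{K process with a continuum of levels}. Let $R_\theta=Q(Y(1),Y(1+\theta))$. The next statement refers to the law averaged over the environment.

\begin{theorem}[Aging]\label{thm:aging}
\begin{enumerate}
\item[(a)] For every $a>0$, $(Q(Y(as),Y(at)))_{s,t>0}$ has the same finite dimensional distributions as $(Q(Y(s),Y(t)))_{s,t>0}$. In particular $Q(Y(t_w),Y(t_w+t))$ has the law of $R_{t/t_w}$.
\item[(b)] For every $\theta>0$, the law of $R_\theta$ has atoms at $0$ and $1$, and on $(0,1)$ it is equivalent to Lebesgue measure.
\item[(c)] There are $c,C>0$ such that, for all small $\theta$,
\[
\frac{c}{\log(1/\theta)}\le\sP\big(Y(1+\theta)\ne Y(1)\big)\le\frac{C}{\log(1/\theta)} .
\]
\item[(d)] $R_\theta\to0$ in probability as $\theta\to\infty$.
\end{enumerate}
\end{theorem}

We turn to the empirical measure. An i.i.d.\ sample from the Ruelle cascade with exponents $z_1<\dots<z_r$ defines $r$ nested partitions of $\sN_*$, one for each level. The $j$-th arises from the previous one by splitting each block independently according to PD$(z_j,-z_{j-1})$, with $z_0=0$~\cite{pit}. By~\eqref{eq:eppf} their joint law extends continuously to $0\le z_1\le\dots\le z_r<1$.

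Let $\chi:(0,1)\to[0,1)$ be nondecreasing. The \emph{Ruelle array with Parisi function $\chi$} is the $[0,1]$-valued array $(A_{ij})$ such that, for all continuity points $q_1<\dots<q_r$ of $\chi$, the relations $\{A_{ij}\ge q_l\}$ define nested partitions of this law with $z_l=\chi(q_l)$. It is the overlap array of the continuous Ruelle cascade~\cite{bs,pan}, and $\sP(A_{12}<q)=\chi(q)$ at continuity points. In equilibrium, the overlaps of our model converge to the Ruelle array with Parisi function $\zeta$.

Let $U_1,U_2,\dots$ be uniform on $[0,1]$, independent of each other and of everything else. The points $X_n(t_nU_i)$ are then an i.i.d.\ sample from the empirical measure of $X_n$ on $[0,t_n]$.

\begin{theorem}[Empirical measure]\label{thm:emp}
In both regimes, the array $\big(Q_n(X_n(t_nU_i),X_n(t_nU_j))\big)_{i,j\ge1}$ converges in distribution to the Ruelle array with Parisi function $\chi$. Under~\eqref{eq:C},
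\begin{equation}\label{eq:chiC}
\chi(q)=\zeta(q)\exp\Big\{-\int_q^1\frac{\rho}{\zeta}\Big\}.
\end{equation}
Under~\eqref{eq:S},
\begin{equation}\label{eq:chiS}
\chi(q)=\zeta(q)\,\ind\{q>q_*\},\qquad q_*=\inf\Big\{q\in[0,1]:\int_q^1\frac\kappa\zeta\le\vartheta\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The function~\eqref{eq:chiC} is continuous, strictly increasing, and smaller than $\zeta$ on $(0,1)$. It equals $\zeta\,\partial\ell/\partial\vartheta$, and it increases to $\zeta$ as $\vartheta\uparrow\infty$. Theorems~\ref{thm:conv} and~\ref{thm:emp} show that $(Q(Y(U_i),Y(U_j)))$ is exactly the corresponding Ruelle array. Since $\min(U_1,U_2)/\max(U_1,U_2)$ is uniform, we obtain
\[
\int_0^\infty\sP(R_\theta<q)\,\frac{d\theta}{(1+\theta)^2}=\chi(q),\qquad 0<q<1 .
\]
\end{remark}

\begin{remark}
In~\eqref{eq:chiS} the levels below $q_*$ are frozen, and above $q_*$ the overlaps have their equilibrium law. So level $q$ thaws at time $\exp\{n\omega_n(\int_q^1\kappa/\zeta+o(1))\}$, and distinct levels have separated time scales.
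\end{remark}

Finally, consider the GREM on configurations $\sigma=(\sigma^1,\dots,\sigma^n)$, with blocks $\sigma^k\in\{-1,1\}^N$. Its Gibbs measure is proportional to $\exp\sum_kH_k(\sigma^1,\dots,\sigma^k)$, where the variables $H_k(\cdot)$ are independent centered Gaussians of variance $2N\log2/\alpha_k^2$. Define $\tau_k$ by $2^N\sP(e^{H_k}>\tau_k)=c_k/\alpha_k$. The \emph{random hopping dynamics} $\sigma(t)$ starts from the uniform measure and flips each spin of block $k$ at rate
\begin{equation}\label{eq:rates}
\frac{2^N}{N}\prod_{j=k}^n2^{-N}\tau_j\,e^{-H_j(\sigma^1,\dots,\sigma^j)}.
\end{equation}
It is reversible for the Gibbs measure. It is the $n$ level form of the dynamics of~\cite{fg}, with a deterministic attempt frequency for each block.

\begin{theorem}[Spin dynamics]\label{thm:spin}
Assume~\eqref{eq:C} or~\eqref{eq:S}. There is a sequence $N_0(n)$ such that the following holds whenever $N=N(n)\ge N_0(n)$. The spin overlaps
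\[
\Big(\frac{\sigma(t_nU_i)\cdot\sigma(t_nU_j)}{nN}\Big)_{i,j\ge1}
\]
converge in distribution to the Ruelle array with Parisi function $\chi$. Under~\eqref{eq:C} they converge, jointly with the $U_i$, to $(Q(Y(U_i),Y(U_j)))$. The spin overlaps of independent Gibbs samples converge to the Ruelle array with Parisi function $\zeta$.
\end{theorem}

\begin{remark}
The attempt frequencies in~\eqref{eq:rates} are tuned, and the proof gives no estimate of $N_0(n)$. We make no claim about Metropolis dynamics, or about convergence in a Skorohod topology in Theorem~\ref{thm:conv}.
\end{remark}

\section{Preliminaries}\label{sec:prel}

In this section the depth $n$ and the parameters are fixed and arbitrary.

Let $\Lambda$ be a bounded positive function on the leaves, and put marks on the time axis at rate $\Lambda(X_n(t))$. Starting from $Z_x=\Lambda(x)$ at the leaves, define
\begin{equation}\label{eq:Z}
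h_v=\frac{\gamma(v)Z_v}{1+\gamma(v)Z_v},\qquad Z_v=\sum_ih_{vi},\qquad p_{vi}=\frac{h_{vi}}{Z_v},
\end{equation}
with $h_\emptyset=1$, and let $\mu(x)=\prod_{k=1}^np_{x|_k}$. The $Z_v$ are finite because $h_v\le\gamma(v)Z_v$ and $\bar\gamma$ is summable. Regarding each vertex $v$ as a barrier of level $|v|/n$ and strength $h_v$, we obtain a barrier system on the leaves.

\begin{lemma}\label{lem:marks}
Under $\sP_\gamma$, the positions of $X_n$ at the successive marks form a Markov chain with initial law $\mu$ and kernel $K$.
\end{lemma}

\begin{proof}
Call a visit marked if it contains a mark. The number of marks in a visit to a leaf $x$ is at least $j$ with probability $h_x^j$. Suppose that a visit to each child $vi$ is marked with probability $h_{vi}$. Marked visits to the children of $v$ then occur at rate $Z_v$ in local time. So their number in one visit to $v$ is at least $j$ with probability $h_v^j$, and in particular that visit is marked with probability $h_v$. Independently of their number and of each other, they go to $vi$ with probability $p_{vi}$, and they are visits conditioned to be marked. Hence the first mark of a marked visit to $v$ has position law $\mu(\cdot\,|\,v)$.

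Consider a mark at $x$. The geometric laws above have no memory. So, whatever the previous marks, the next one belongs to the current visit to $x$ with probability $h_x$. Failing that, it belongs to the current visit to $x|_{n-1}$ with probability $h_{x|_{n-1}}$, and so on. If this search ends at $w$, the new position has law $\mu(\cdot\,|\,w)$. This is~\eqref{eq:K}.
\end{proof}

\begin{lemma}\label{lem:cont}
Consider Markovian barrier systems on sets $\St_j\subseteq\St$, where each point of $\St$ belongs to $\St_j$ for all large $j$. Suppose that $\mu_j,\phi_j,K_j$ converge pointwise to $\mu,\phi,K$ of a barrier system on $\St$. Then this system is Markovian, and $\nu^j_t\to\nu_t$ and $P^j_t(x,\cdot)\to P_t(x,\cdot)$ in $\ell^1$, for all $t>0$ and $x\in\St$.
\end{lemma}

\begin{proof}
By Scheff\'e's lemma, $\mu_j$ and the rows of $K_j$ converge in $\ell^1$. Hence $K_j^d(x,y)$ and $\mu_jK_j^d(y)$ converge for every $d\ge0$. In any barrier system $\mu K^d(y)=\langle\ind_y,K^d\phi\rangle$, and for $g\in C[0,1]$,
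\[
|g(K)(x,y)|\le\|g\|_\infty\sqrt{m(y)/m(x)},\qquad|\langle\ind_y,g(K)\phi\rangle|\le\|g\|_\infty\sqrt{m(y)} .
\]
Polynomial approximation of $g_t$ and $\tilde g_t$ now gives pointwise convergence of $P_t^j$ and $\nu_t^j$.

The limits are nonnegative, and by Fatou's lemma $\nu_t$ and $P_t(x,\cdot)$ have mass at most one. By~\eqref{eq:CK} these masses are nonincreasing in $t$, and their integrals against $e^{-t}dt$ equal one. So they equal one for all $t$. Scheff\'e's lemma gives convergence in $\ell^1$.
\end{proof}

\begin{proposition}\label{prop:finite}
For a constant rate $\Lambda\equiv\lambda$, the system~\eqref{eq:Z} is Markovian, and $X_n(\cdot/\lambda)$ has under $\sP_\gamma$ the finite dimensional distributions of its associated process.
\end{proposition}

\begin{proof}
Erase from the trajectory all visits to vertices with a coordinate larger than $M$. The resulting process $X^M$ is the analogue of $X_n$ on a finite tree, and it is a finite Markov chain. Let $\nu_0$ be the initial law and $\mathcal L$ the generator of $X^M(\cdot/\lambda)$. Lemma~\ref{lem:marks} applies to it, and gives $K^M=(I-\mathcal L)^{-1}$ and $\mu^M=\nu_0K^M$. Therefore $e^{t\mathcal L}=g_t(K^M)$ and $\nu_0e^{t\mathcal L}=\mu^M\tilde g_t(K^M)$, which is the claim for $X^M$.

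As $M\to\infty$, the strengths increase to those in~\eqref{eq:Z}, so Lemma~\ref{lem:cont} applies. Moreover $X^M(t)=X_n(t+\eps_M)$ with $\eps_M\downarrow0$. The visits to a given leaf $x$ form a locally finite family of intervals $[a,b)$, so $\ind\{X^M(t)=x\}\to\ind\{X_n(t)=x\}$ almost surely. The finite dimensional distributions pass to the limit.
\end{proof}

Next we find the law of the system~\eqref{eq:Z}. Given $0\le\beta<\alpha<1$ and $b>0$, let $\eta_1>\eta_2>\cdots$ be a Poisson process of intensity $t^{-1-\alpha}dt$, and put
\[
h_i=\frac{b\eta_i}{1+b\eta_i},\qquad S=\sum_ih_i,\qquad p_i=\frac{h_i}S,\qquad F(\alpha,\beta,b)=\sE S^\beta .
\]
The $h_i$ form a Poisson process of intensity $b^\alpha h^{-1-\alpha}(1-h)^{\alpha-1}dh$ on $(0,1)$, and $\sE S<\infty$. Let $\hat\sP_{\alpha,\beta,b}$ be their law biased by $S^\beta$. We write $(h_*,p_*)$ for the pair $(h_i,p_i)$ at an index $i$ chosen with probability $p_i$. Set $\alpha_0=0$, and define $b_k=b_k(\lambda)$ by
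\begin{equation}\label{eq:rec}
b_n^{\alpha_n}=c_n\lambda^{\alpha_n},\qquad b_{k-1}^{\alpha_{k-1}}=c_{k-1}F(\alpha_k,\alpha_{k-1},b_k),\quad 2\le k\le n .
\end{equation}

\begin{lemma}\label{lem:law}
Let $\Lambda\equiv\lambda$, and reorder the children of each vertex by decreasing strength. Then the families $(h_{vi})_{i\ge1}$, $|v|<n$, are independent, and for $|v|=k-1$ the family has law $\hat\sP_{\alpha_k,\alpha_{k-1},b_k}$.
\end{lemma}

\begin{proof}
We use the following fact from~\cite{bs}, which is a change of variables in the intensity. Let $(\gamma_i)$ be Poisson with intensity $ct^{-1-\alpha}dt$. Let $T_i$ be i.i.d.\ and independent of it, and let $Z(T)>0$ with $\sE Z^\alpha<\infty$. Then the points $\gamma_iZ(T_i)$ are Poisson with intensity $c\,\sE[Z^\alpha]\,t^{-1-\alpha}dt$. The $T_i$ attached to the reordered points are i.i.d.\ and independent of these points, with law biased by $Z^\alpha$.

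Apply this with $T_i$ the environment strictly below $vi$. By induction from the leaves, $c_k\sE Z_w^{\alpha_k}=b_k^{\alpha_k}$ for $|w|=k$. For $|v|=k-1$, the reordered numbers $\gamma(vi)Z_{vi}$ are then distributed as $(b_k\eta_i)$, and the subtrees below them are i.i.d.\ and biased by $Z^{\alpha_k}$. Now $Z_v=\sum_ih_{vi}$ is a function of the family alone. Biasing the environment below $v$ by $Z_v^{\alpha_{k-1}}$ therefore changes only the law of this family. The claim follows by descending from the root.
\end{proof}

Let $\bar h_k$ be the mean of $h_*$ under $\hat\sP_{\alpha_k,\alpha_{k-1},b_k}$. Since $b\,\partial_bS=\sum_ih_i(1-h_i)\le S$, we may differentiate~\eqref{eq:rec}, and we find $\partial\log b_{k-1}/\partial\log b_k=1-\bar h_k$. Thus
\begin{equation}\label{eq:chik}
\chi_k(\lambda):=\frac{\partial\log b_k^{\alpha_k}}{\partial\log\lambda}=\alpha_k\prod_{j>k}(1-\bar h_j).
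\end{equation}
These exponents are nondecreasing in $k$. They will converge to the dynamical Parisi function.

\section{Limiting environment}\label{sec:env}

We first study one family whose two exponents are close. Fix $a\in(0,1/2)$, and let $\alpha,\beta\in[a,1-a]$ with $\delta=\alpha-\beta\in(0,a/8]$. Put
\[
u=\delta\log(1/b),\qquad\varrho=\frac{\delta}{e^u-1},
\]
and abbreviate $F=F(\alpha,\beta,b)$ and $\hat\sP=\hat\sP_{\alpha,\beta,b}$.

\begin{lemma}\label{lem:one}
With constants depending only on $a$:
\begin{enumerate}
\item[(i)] If $b\le1/2$, then $F=\delta^{-1}b^\beta(1-e^{-u}+O(\delta))$ and $\hat\sE h_*\le Cb^\alpha/F$.
\item[(ii)] If $u\le1$, then $\hat\sE h_*\ge c/(1+\log^+(1/b))$.
\end{enumerate}
Let now $\delta\to0$ with $u$ in a compact subset of $(0,\infty)$, on which the constants may also depend, and fix $\eps\in(0,1/2)$. Uniformly in $\alpha$ and $u$:
\begin{enumerate}
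\item[(iii)] On $[\eps,1)$, $h_*$ has density $(1+o(1))\varrho\,h^{-1}(1-h)^{\alpha-1}$, and $\hat\sE[h_*;h_*<\eps]\le C\delta\sqrt\eps$. Consequently $\hat\sE h_*=(1+o(1))\varrho/\alpha$.
\item[(iv)] $\hat\sE[1-p_*;h_*\ge\eps]=o(\delta)$ and $\hat\sE\log(1/p_*)\le C\delta$.
\item[(v)] If $d$ indices are drawn independently from $(p_i)$, they induce a given partition $\pi$ with at least two blocks with probability $(1+o(1))(\delta+\varrho)\Delta_\alpha(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Palm formula gives, for $f\ge0$ and with $S$ unbiased on the right,
\begin{equation}\label{eq:palm}
\hat\sE f(h_*,p_*)=\frac{b^\alpha}{F}\int_0^1\sE\Big[\Big(\frac h{h+S}\Big)^{1-\beta}f\Big(h,\frac h{h+S}\Big)\Big]\frac{(1-h)^{\alpha-1}}{h^{1+\delta}}\,dh .
\end{equation}
For $b\le1/2$ we have
\begin{equation}\label{eq:Sb}
\tfrac12\min(1,\eta_1)\le S/b\le\Sigma:=\sum_i\eta_i .
\end{equation}
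So $\sE(S/b)^{a/2}$ and $\sE(b/S)^a$ are bounded. The function $G(h)=\sE(h/(h+S))^{1-\beta}$ therefore satisfies
\[
G(h)\le C(h/b)^a,\qquad 0\le1-G(h)\le\sE\frac{S}{h+S}\le C(b/h)^{a/2}.
\]
Take $f=1$ in~\eqref{eq:palm}, and use the first bound for $h<b$ and the second for $h\ge b$. This gives
\[
b^{-\alpha}F=\int_b^1h^{-1-\delta}dh+O(b^{-\delta})=\delta^{-1}(e^u-1)+O(e^u),
\]
which is the first claim of (i). The second follows from $G\le1$.

For (ii), take $f=h$ in~\eqref{eq:palm}. By Jensen's inequality,
\[
\hat\sE h_*\ge c\,b^\alpha F^{-1}(1+\sE S)^{\beta-1},\qquad \sE S\le Cb^\alpha .
\]
If $b\le1/2$ and $u\le1$, then $b^{-\alpha}F\le C(1+\log(1/b))$ by (i). If $b>1/2$, then $F\le(\sE S)^\beta\le Cb^{\alpha\beta}$, and the lower bound is at least a positive constant.

In the setting of (iii)--(v), $b=e^{-u/\delta}\to0$ and $b^\alpha/F=(1+o(1))\varrho$. The bounds on $G$ give (iii), and~\eqref{eq:palm} gives $\hat\sE[1-p_*;h_*\ge\eps]\le C_\eps\delta b^{a/2}$. Moreover
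\[
\sE\Big[\Big(\frac h{h+S}\Big)^{1-\beta}\log\Big(1+\frac Sh\Big)\Big]\le C\min\Big(\frac hb,\frac bh\Big)^{a/2}.
\]
The corresponding integral in~\eqref{eq:palm} is $O(b^{-\delta})=O(1)$, and (iv) follows.

For (v), let $\Psi(p)$ be the probability of $\pi$ given $p=(p_i)$. Then
\[
\hat\sE\Psi(p)=\frac{b^\beta}F\,\sE\big[(S/b)^\beta\Psi(p)\big],\qquad \frac{b^\beta}F=(1+o(1))(\delta+\varrho).
\]
It suffices to find the limit of the last expectation along sequences on which $\alpha$ converges. Write $\eta_i=(\alpha\Gamma_i)^{-1/\alpha}$, where $(\Gamma_i)$ is a Poisson process of rate one. Then $(h_i/b)$ converges almost surely in $\ell^1$ to the sequence $(\eta_i)$ of the limiting exponent. Since $\Psi(p)\le d(1-p_1)\le d(1-p_1)^\beta$,
\[
(S/b)^\beta\Psi(p)\le d\Big(\sum_{i\ge2}\eta_i\Big)^\beta .
\]
This bound is uniformly integrable, because $\sum_{i\ge2}\sE\eta_i^s$ stays bounded for any $s$ strictly between $\lim\alpha$ and $\min(1,2\lim\alpha)$. Write $\alpha$ for the limiting exponent. The limit is $\sE[\Sigma^{\alpha-d}\sum\prod_j\eta_{i_j}^{d_j}]$, with the sum over distinct $i_1,\dots,i_r$. By the Gamma integral for $\Sigma^{\alpha-d}$ and the Palm formula, it equals
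\[
\frac{\prod_j\Gamma(d_j-\alpha)}{\Gamma(d-\alpha)}\int_0^\infty z^{(r-1)\alpha-1}e^{-z^\alpha\Gamma(1-\alpha)/\alpha}\,dz=\Delta_\alpha(\pi).\qedhere
\]
\end{proof}

We can now solve the recursion~\eqref{eq:rec}. Write $L_k=\log(1/b_k)$ and $\delta_k=\alpha_k-\alpha_{k-1}$.

\begin{proposition}\label{prop:rec}
Let $\lambda=1/t_n$. Under~\eqref{eq:C}, uniformly in $k$,
\[
L_k/n=\ell(k/n)+o(1),\qquad n\bar h_k=\frac{\rho(k/n)}{\zeta(k/n)}+o(1)\quad(k\ge2).
\]
In both regimes $\chi_{\lceil qn\rceil}(\lambda)\to\chi(q)$ at every continuity point $q\in(0,1)$ of the function $\chi$ in Theorem~\ref{thm:emp}.
\end{proposition}

\begin{proof}
We have $L_n=\log t_n-\alpha_n^{-1}\log c_n$, and $n\delta_k=\zeta'(k/n)+o(1)$ uniformly in $k\ge2$. By Lemma~\ref{lem:one}(i), whenever $b_k\le1/2$,
\begin{equation}\label{eq:L}
L_k-L_{k-1}=\frac1{\alpha_{k-1}}\log\Big[\frac{c_{k-1}}{\delta_k}\Big(1-e^{-\delta_kL_k}+O(1/n)\Big)\Big].
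\end{equation}

Assume~\eqref{eq:C}. Then $L_n/n\to\vartheta$. While $L_k/n$ stays in a compact subset of $(0,\infty)$, \eqref{eq:L} is the Euler scheme for~\eqref{eq:ode}, run from $q=1$ to $q=0$, with a uniform $o(1)$ error in the vector field. On such sets the field is continuous, and Lipschitz in $\ell$. The discrete Gronwall inequality gives the claim on $L_k$. The claim on $\bar h_k$ follows from Lemma~\ref{lem:one}(iii), and then~\eqref{eq:chik} gives~\eqref{eq:chiC}.

Assume~\eqref{eq:S}, and fix a small $\eps>0$. Now $L_n/(n\omega_n)\to\vartheta$, and whenever $L_k\ge\eps n$,
\begin{equation}\label{eq:LS}
L_k-L_{k-1}=\omega_n\big(\kappa(k/n)/\zeta(k/n)+o(1)\big).
\end{equation}
If $q>q_*$, it follows that $L_k\ge cn\omega_n$ for all $k\ge qn$. For these $k$, Lemma~\ref{lem:one}(i) gives $\bar h_k\le C\delta_ke^{-\delta_kL_k}=o(1/n)$. Hence $\chi_{\lceil qn\rceil}\to\zeta(q)$.

If $q<q'<q_*$, then~\eqref{eq:LS} forces $L_k<\eps n$ at some level $k>q'n$. The map $L_k\mapsto L_{k-1}$ is increasing, and by~\eqref{eq:LS} it sends $\eps n$ to a smaller value. So $L_k<\eps n$ for all $k\le q'n$. Lemma~\ref{lem:one}(ii) gives $\bar h_k\ge c/(1+\eps n)$ at these levels, with $c$ independent of $\eps$. Thus $\limsup_n\chi_{\lceil qn\rceil}\le e^{-c(q'-q)/\eps}$, and we let $\eps\to0$.
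\end{proof}

Let $\mu_n,\phi_n,K_n$ refer to the system~\eqref{eq:Z} with $\Lambda\equiv1/t_n$. By Lemma~\ref{lem:marks} this agrees with the earlier definition of $\mu_n$. Let $\bx_1,\bx_2,\dots$ be the i.i.d.\ sample from $\mu_n$ used to label the leaves. In the limiting cascade, $\bx_i$ denotes the block of $\Pi(1)$ containing $i$.

\begin{proposition}\label{prop:env}
Under~\eqref{eq:C}, the continuous cascade with barriers is almost surely a barrier system, and $(\mu_n,\phi_n,K_n,Q_n)$ converges in distribution to $(\mu,\phi,K,Q)$ for the topology of pointwise convergence.
\end{proposition}

\begin{proof}
\emph{The sampled tree.} Fix $M$ and $\eps\in(0,1/2)$, and reveal the ancestors of $\bx_1,\dots,\bx_M$ one level at a time. By Lemma~\ref{lem:law}, the samples sitting at a common vertex choose its children using a fresh family, independently for different vertices. At the first level $b_1\to0$. So the induced partition converges to PD$(\zeta(0),0)$, and the largest strength tends to $0$ in probability.

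At a level $k\ge2$, write $q=k/n$. By Proposition~\ref{prop:rec} and Lemma~\ref{lem:one}, the following hold for each block of samples, up to uniform errors $o(1/n)$.
\begin{itemize}
\item It splits according to $\pi$ with probability $n^{-1}(\zeta'(q)+\rho(q))\Delta_{\zeta(q)}(\pi)$.
\item It enters a single vertex, of strength $h\ge\eps$, with density $n^{-1}\rho(q)h^{-1}(1-h)^{\zeta(q)-1}$. Here the error is in total variation.
\item It does not both split and meet a strength at least $\eps$.
\end{itemize}
Two blocks undergo such events at the same level with probability $O(n^{-2})$. The rates are bounded and continuous in $q$. The probability of any given succession of events, with levels in prescribed intervals, is thus a Riemann sum for the corresponding probability in Definition~\ref{def:limit}. Hence the tree spanned by the $M$ samples, with its splitting levels and its barriers of strength at least $\eps$, converges in distribution.

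\emph{The weights.} The proportion of indices $j\le M$ with $\bx_j=\bx_i$ differs from $\mu_n(\bx_i)$ by $O(M^{-1/2})$ in $L^2$, uniformly in $n$. The same holds in the limit, by Kingman's theorem on exchangeable partitions~\cite{pit}. So the weights $\mu_n(\bx_i)$ converge jointly with the sampled trees.

The variable $\log(1/\mu_n(\bx_1))$ is a sum over the levels. Its first term converges in law, and the others have total mean $O(1)$ by Lemma~\ref{lem:one}(iv). It is therefore tight. So all blocks of $\Pi(1)$ have positive frequency, and by Kingman's theorem these frequencies sum to one. There are infinitely many blocks, since this already holds for $\Pi(0)$. The strengths along each path have a summable mean by~\eqref{eq:barriers}. We thus have a barrier system, and each label occurs at a tight index of the sample.

\emph{The kernel.} Define $\phi_n^\eps,K_n^\eps$ and $\phi^\eps,K^\eps$ by ignoring all barriers of strength less than $\eps$. By Skorohod's representation, assume that the sampled trees, for all $M$, and the weights converge almost surely. Then $Q_n\to Q$ pointwise, and $\mu_n\to\mu$ in $\ell^1$ by Scheff\'e's lemma. Each retained barrier $w_n$ containing a given label converges to a barrier $w$, with $\ind\{y\in w_n\}\to\ind\{y\in w\}$ for every label $y$. Hence $\mu_n(w_n)\to\mu(w)$, and so $\phi_n^\eps\to\phi^\eps$ and $K_n^\eps\to K^\eps$ pointwise.

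By the coin tossing description, ignoring barriers changes $\phi_n(x)$ and $K_n(x,y)$ by at most the total ignored strength on the path to $x$. For $x=\bx_i$, the first level contributes $o(1)$ in probability. The other levels contribute at most $C\sqrt\eps$ in mean, by Lemma~\ref{lem:one}(iii). The same bound holds in the limit. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Proposition~\ref{prop:env} and Skorohod's representation, we may assume that $(\mu_n,\phi_n,K_n,Q_n)$ converges pointwise almost surely. By Proposition~\ref{prop:finite}, the finite depth systems are Markovian and describe $X_n(t_n\cdot)$. Lemma~\ref{lem:cont} shows that the limit is Markovian, and that entrance laws and transition probabilities converge in $\ell^1$. So the quenched finite dimensional distributions converge in total variation. Together with $Q_n\to Q$, this gives all the claims.
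\end{proof}

Before proving Theorem~\ref{thm:aging}, we show that $Y$ starts outside every non-root barrier.

\begin{lemma}\label{lem:start}
Almost surely, $\nu_t(w)\to0$ as $t\downarrow0$ for every non-root barrier $w$.
\end{lemma}

\begin{proof}
Fix $A>1$. In the finite depth model, let unprimed quantities refer to the rate $\lambda=1/t_n$ and primed ones to the rate $A\lambda$. We claim that, for every vertex $v$,
\[
\sum_{x\in v}\mu'(x\,|\,v)\prod_{k>|v|}(1-h_{x|_k})=\frac A{A-1}\Big(1-\frac{Z_v}{Z_v'}\Big).
\]
At a leaf both sides equal one. The induction step follows by summing the identity $h_w'(1-h_w)(1-Z_w/Z_w')=h'_w-h_w$ over the children $w$ of $v$. At the root, $\mu'=\int_0^\infty Ae^{-At}\nu_t^n\,dt$, and we obtain
\begin{equation}\label{eq:two}
\int_0^\infty Ae^{-At}\nu^n_t(\phi_n)\,dt\ge1-\frac{Z_\emptyset}{Z'_\emptyset}.
\end{equation}

Multiplying $t_n$ by a constant preserves~\eqref{eq:C}. So by Proposition~\ref{prop:rec}, \eqref{eq:chik} and bounded convergence, $b_1'/b_1\to A^{\upsilon}$, where $\upsilon=\exp\{-\int_0^1\rho/\zeta\}>0$. By Lemma~\ref{lem:law} and~\eqref{eq:Sb}, the variables $Z_\emptyset/b_1$ and $Z_\emptyset'/b_1'$ are tight in $(0,\infty)$, with bounds independent of $A$. Since $Z_\emptyset\le Z_\emptyset'$, the mean of $Z_\emptyset/Z'_\emptyset$ tends to $0$ as $n\to\infty$ and then $A\to\infty$.

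Take expectations in~\eqref{eq:two} and pass to these limits, using the coupling from the proof of Theorem~\ref{thm:conv}. The function $\nu_t(\phi)=\langle\phi,\tilde g_t(K)\phi\rangle$ is nonincreasing in $t$ and at most one. Hence $\nu_t(\phi)\uparrow1$ almost surely as $t\downarrow0$. Finally $\phi\le1-h_w$ on $w$, so $h_w\nu_t(w)\le1-\nu_t(\phi)$.
\end{proof}

We will use two facts about Definition~\ref{def:limit}. First, the barriers containing $\bx_1$ form a Poisson process of intensity~\eqref{eq:barriers}, independent of $\Pi$. Second, the structure is exchangeable. Averaging over pairs of indices gives
\[
\sE f(\bx_1,\bx_2)=\sE\sum_{x,y}\mu(x)\mu(y)f(x,y)
\]
for every bounded function $f$ of the environment and two states that does not depend on the labeling.

\begin{proof}[Proof of Theorem~\ref{thm:aging}]
(a) The scales $t_n$ and $at_n$ satisfy~\eqref{eq:C} with the same $\vartheta$. Apply Theorem~\ref{thm:conv} to both.

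(b) By the spectral theorem, $t\mapsto P_t(x,y)$ is real analytic on $(0,\infty)$. It is not identically zero, because $K(x,y)\ge\phi(x)\mu(y)>0$. Also $P_t(y,y)>0$ for all $t$, because the spectral measure of $\ind_y$ is not concentrated at $0$. Choosing $s<t$ with $P_s(x,y)>0$, we get $P_t(x,y)\ge P_s(x,y)P_{t-s}(y,y)>0$. Hence also $\nu_t=\nu_{t/2}P_{t/2}>0$.

The quenched law of $(Y(1),Y(1+\theta))$ is therefore equivalent to $\mu\otimes\mu$, and the law of $R_\theta$ is equivalent to that of $Q(\bx_1,\bx_2)$. The latter has an atom $\zeta(0)$ at $0$, the bounded positive hazard rate $(\zeta'+\rho)/(1-\zeta)$ on $(0,1)$, and the remaining mass at $1$.

(c) Let $x=\bx_1$ and $D(t)=\sE[1-P_t(x,x)]$. For small $t$ put $L=\log(1/t)$. We first show that
\begin{equation}\label{eq:D}
c/L\le D(t)\le C/L .
\end{equation}

\emph{Upper bound.} Let $w$ be the deepest barrier containing $x$ with $h_w\ge\sqrt t$, possibly the root. Non-root barriers of this strength occur at rate at least $cL$ per unit level, so $\sE[1-q_w]\le C/L$. The level $q_w$ is independent of $\Pi$. Given $\Pi(q)$, any other member of the block of $1$ separates from $1$ before level one with probability at most $C(1-q)$. Therefore
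\[
\sE\Big[1-\frac{\mu(x)}{\mu(w)}\Big]\le\frac CL,\qquad \sE\Big[1-\frac{\phi(x)}{\phi_w}\Big]\le C\sqrt t,
\]
where the second bound comes from the mean total strength of the barriers weaker than $\sqrt t$. Outside an event of probability $C/L$, we thus have $\mu(x)\phi(x)\ge\mu(w)\phi_w/4$.

Let $\psi=\phi\,\ind_w$. By~\eqref{eq:form}, $\langle f,\psi\rangle^2\le h_w^{-1}\mu(w)\phi_w\langle f,Kf\rangle$ for all $f$. Taking $f=(K+t)^{-1}\psi$ gives $\langle\psi,(K+t)^{-1}\psi\rangle\le\mu(w)\phi_w/h_w$. Since $1-g_t(z)\le2t/(z+t)$,
\[
\langle\psi,(I-P_t)\psi\rangle\le2\sqrt t\,\mu(w)\phi_w .
\]
The function $\psi_x=\phi\,\ind_x$ satisfies $\|\psi_x\|^2=\mu(x)\phi(x)$ and $\|\psi-\psi_x\|^2\le\phi_w(\mu(w)-\mu(x))$. As $0\le P_t\le I$ in the operator sense,
\[
\mu(x)\phi(x)\big(1-P_t(x,x)\big)=\langle\psi_x,(I-P_t)\psi_x\rangle\le2\phi_w\big(\mu(w)-\mu(x)\big)+4\sqrt t\,\mu(w)\phi_w .
\]
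So $1-P_t(x,x)\le8(1-\mu(x)/\mu(w))+16\sqrt t$ outside the exceptional event, and $D(t)\le C/L$.

\emph{Lower bound.} Let $y=\bx_2$. Call a barrier separating if it contains exactly one of $x,y$, and let $H$ be the total strength of the separating barriers. Let $E$ be the event that $1-1/L<Q(x,y)<1$ and all separating barriers are weaker than $t^2$. The first condition has probability at least $c/L$. It leaves two branches of length at most $1/L$, on which barriers of strength at least $t^2$ occur at rate at most $CL$. Hence
\[
\sP(E)\ge c/L,\qquad\sE[H;E]\le Ct^2 .
\]

On $E$, let $e$ and $f$ be the unit vectors proportional to $\ind_x$ and to $\ind_x/\mu(x)-\ind_y/\mu(y)$. Only separating barriers contribute to $\langle f,Kf\rangle$ in~\eqref{eq:form}. Since $\mu(w)\phi_w\ge\mu(x')\phi(x')$ for every $x'\in w$, we get $\langle f,Kf\rangle\le H$. For $t\le1$ we have $g_t(z)\le z/t$, so $\langle f,P_tf\rangle\le H/t$. The Cauchy--Schwarz inequality for $I-P_t$ and for $P_t$ gives
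\[
\frac{\mu(y)\phi(y)}{\mu(x)\phi(x)+\mu(y)\phi(y)}=\langle e,f\rangle^2\le2\big(1-P_t(x,x)\big)+\frac{2H}t .
\]
By symmetry between $x$ and $y$, the left hand side integrates to $\sP(E)/2$ over $E$. So $\sP(E)/2\le2D(t)+Ct$, which completes~\eqref{eq:D}.

Now let $\Phi(\theta)=\sP(R_\theta<1)=\sP(Y(1+\theta)\ne Y(1))$. It is nondecreasing, because $P_\theta(x,x)$ is nonincreasing. By~\eqref{eq:CK} and (a), $D(t)=\int_0^\infty e^{-s}\Phi(t/s)\,ds$. Hence
\[
(1-e^{-1})\Phi(t)\le D(t)\le\Phi(\sqrt t)+\sqrt t,
\]
and (c) follows from~\eqref{eq:D}.

(d) By (a), it suffices to show that $Q(Y(t),Y(1))\to0$ in probability as $t\downarrow0$. Fix $q>0$. Every state $x$ belongs to a barrier $w(x)$ with level in $(0,q)$, because~\eqref{eq:barriers} has infinite mass there. The quenched probability that $Q(Y(t),Y(1))\ge q$ is at most $\sum_x\min\{\nu_1(x),\nu_t(w(x))\}$. This tends to $0$ by Lemma~\ref{lem:start} and dominated convergence.
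\end{proof}

\section{Empirical measure}\label{sec:emp}

The result of this section needs no assumption on the parameters beyond convergence of the exponents~\eqref{eq:chik}.

\begin{proposition}\label{prop:emp}
Consider any sequence of $n$ level K processes and times $t_n$. Let $1\le k_1<\dots<k_r\le n$ be levels depending on $n$, with $r$ fixed. Suppose that $\chi_{k_j}(a/t_n)\to z_j<1$ for every $j$ and every $a>0$. Then the nested partitions of $\sN_*$ given by the ancestors at levels $k_1,\dots,k_r$ of the points $X_n(t_nU_i)$ converge in distribution to those of the Ruelle cascade with exponents $z_1\le\dots\le z_r$.
\end{proposition}

\begin{proof}
Attach to the vertices of levels $k_1,\dots,k_r$ independent variables $\xi_v$, uniform on $[0,1]$ and independent of everything else. A function $V$ on $[0,1]^r$ defines a function on the leaves by $V(x)=V(\xi_{x|_{k_1}},\dots,\xi_{x|_{k_r}})$. Write
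\[
\langle V\rangle_t=\frac1t\int_0^tV(X_n(t_ns))\,ds .
\]

\emph{Perturbing the rate.} Let $V$ be Borel with values in $[1/C,C]$, let $\lambda=1/t_n$, and let $\mu^V$ be the measure $\mu$ of~\eqref{eq:Z} for $\Lambda=\lambda V$. By Lemma~\ref{lem:marks}, it is the law of the position at the first mark. Given the environment and the $\xi_v$, this means that $\mu^V(x)$ is the mean of
\[
\int_0^\infty V(x)\,\ind\{X_n(t_nt)=x\}\,e^{-t\langle V\rangle_t}\,dt .
\]
Dividing by $V(x)$ and summing over $x$,
\begin{equation}\label{eq:FK}
\sE\int_0^\infty e^{-t\langle V\rangle_t}dt=\sE\sum_x\frac{\mu^V(x)}{V(x)} .
\end{equation}

We compute the right hand side. The function $s_j(a)=b_{k_j}(a\lambda)^{\alpha_{k_j}}$ is continuous and strictly increasing. Define $V^n_j=V^n_j(\xi_1,\dots,\xi_j)\in[1/C,C]$ by
\[
V^n_r=V,\qquad s_j(V^n_{j-1})=\int_0^1s_j(V^n_j)\,d\xi_j .
\]
Repeat the proof of Lemma~\ref{lem:law}, now including the variable $\xi_{vi}$, when there is one, in $T_i$. Put $k_0=1$ and $k_{r+1}=n+1$. Induction from the leaves shows that, for $k_j\le|v|=k<k_{j+1}$ and given the variables $\xi_1,\dots,\xi_j$ on the path to $v$,
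\[
c_k\,\sE\big[Z_v^{\alpha_k}\,\big|\,\xi_1,\dots,\xi_j\big]=b_k(\lambda V_j^n)^{\alpha_k}.
\]
Indeed, between two of the selected levels the recursion is~\eqref{eq:rec}. At level $k_j$ the Poisson intensity is averaged over $\xi_j$, which replaces $V_j^n$ by $V^n_{j-1}$.

The same argument shows that the variables $\xi_{vi}$ of the reordered children at level $k_j$ are i.i.d.\ with density $s_j(V_j^n)/s_j(V^n_{j-1})$, and independent of the family $(h_{vi})$. As before, the bias inherited from the parent affects only that family. A leaf drawn from $\mu^V$ chooses its child using only that family too. Therefore~\eqref{eq:FK} equals
\begin{equation}\label{eq:tilt}
\int_{[0,1]^r}\frac1V\prod_{j=1}^r\frac{s_j(V_j^n)}{s_j(V_{j-1}^n)}\,d\xi .
\end{equation}

By~\eqref{eq:chik} and bounded convergence, $s_j(a)/s_j(1)\to a^{z_j}$ uniformly on $[1/C,C]$. Put $V_r=V$, and $V_{j-1}=(\int V_j^{z_j}d\xi_j)^{1/z_j}$ as long as $z_j>0$. Then $V_j^n\to V_j$ and $V^n_{j-1}\to V_{j-1}$ uniformly whenever $z_j>0$, while the factors with $z_j=0$ tend to one. Thus
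\begin{equation}\label{eq:lim}
\sE\int_0^\infty e^{-t\langle V\rangle_t}dt\longrightarrow J(V):=\int_{[0,1]^r}\frac1V\prod_{j:z_j>0}\Big(\frac{V_j}{V_{j-1}}\Big)^{z_j}d\xi .
\end{equation}

\emph{Comparison with the cascade.} Suppose first that $0<z_1<\dots<z_r$. Let $\langle\cdot\rangle$ be the average for the $r$ level Ruelle cascade with these exponents, whose vertices carry independent uniform variables. Apply the preceding computation with $Z_x=V(x)$ and with $\gamma(v)Z_v$ in place of $h_v$. Then $\mu^V$ is the cascade reweighted by $V$, and $s_j(a)$ is proportional to $a^{z_j}$. So~\eqref{eq:tilt} becomes the classical identity $\sE[1/\langle V\rangle]=J(V)$, see also~\cite{pan}.

Take $V=a+\eps W$, with $|W|\le1$ and $|\eps|<a$. Then
\begin{equation}\label{eq:series}
J(a+\eps W)=\sum_{d\ge0}(-\eps)^da^{-d-1}M_d(W),\qquad M_d(W)=\sE\langle W\rangle^d .
\end{equation}
The number $M_d(W)$ is an average over the nested partitions of $d$ samples. In this form it is defined and continuous for $0\le z_1\le\dots\le z_r<1$. The same is true of $J$, so~\eqref{eq:series} holds in this whole range.

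\emph{Inversion.} Let $f_n(t)=\sE\langle W\rangle_t^d$. For $V=a+\eps W$, the left hand side of~\eqref{eq:lim} is a power series in $\eps$ with coefficients bounded by $a^{-d-1}$. Its convergence for all $|\eps|<a$ implies convergence of the coefficients. That is,
\[
\int_0^\infty t^de^{-at}f_n(t)\,dt\to M_d(W)\int_0^\infty t^de^{-at}dt\qquad\text{for all }a>0 .
\]
Since $|\langle W\rangle_t-\langle W\rangle_s|\le2|t-s|/\max(s,t)$, the $f_n$ are bounded and locally equicontinuous on $(0,\infty)$. The Arzel\`a--Ascoli theorem and uniqueness of Laplace transforms give $f_n(1)\to M_d(W)$. By polarization, for all bounded $W_1,\dots,W_d$, the quantity
\begin{equation}\label{eq:pol}
\sE\prod_{i=1}^dW_i(X_n(t_nU_i))
\end{equation}
converges to its analogue for $d$ samples from the cascade.

Finally, choose for each $j$ a set $B_j$ of pairs in $\{1,\dots,d\}$. From the binary digits of $\xi_j$, extract an independent symmetric sign for each pair in $B_j$. Let $W_i$ be the product, over all $j$, of the signs of the pairs in $B_j$ that contain $i$. Then~\eqref{eq:pol} is the probability that, for every $j$, the two members of every pair in $B_j$ have the same ancestor at level $k_j$. These probabilities determine the law of the nested partitions.
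\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emp}]
Let $q_1<\dots<q_r$ be continuity points of $\chi$ in $(0,1)$, and let $k_j=\lceil q_jn\rceil$. Two leaves have overlap at least $q_j$ exactly when they share their ancestor at level $k_j$. Both regimes are preserved when $t_n$ is multiplied by a constant, so Proposition~\ref{prop:rec} gives $\chi_{k_j}(a/t_n)\to\chi(q_j)$ for every $a>0$. Proposition~\ref{prop:emp} applies. The continuity points are dense, so the arrays converge in distribution.
\end{proof}

\section{Spin dynamics}\label{sec:spin}

We first keep $n$ fixed and let $N\to\infty$. Give the vertex $(\sigma^1,\dots,\sigma^k)$ the weight $\gamma^N=e^{H_k}/\tau_k$, and label the children of each vertex by $1,2,\dots$ in decreasing order of weight. Let $\varsigma(v)\in\{-1,1\}^N$ be the last block of the vertex labeled $v$. These labelings are uniform random bijections, independent for different parents and independent of the ranked weights.

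We use the following form of the results of Bovier and Kurkova~\cite{bk} on the extremes and the partition function of the GREM. For $0<\alpha_1<\dots<\alpha_n<1$, the array $(\bar\gamma^N(v))_{1\le|v|\le n}$, extended by zeros, converges in distribution in $\ell^1$ to $(\bar\gamma(v))$. By Skorohod's representation, we may assume almost sure convergence and condition on the weights.

Let $J_1,\dots,J_n$ be independent stationary simple random walks on $\{-1,1\}^N$, each with total jump rate $2^N$. Starting from $X_0^N\equiv\emptyset$, define
\[
\Xi^N_k(s)=\int_0^s2^N\gamma^N\big(X^N_{k-1}(u),J_k(u)\big)\,du,\qquad X_k^N(\Xi_k^N(s))=\big(X_{k-1}^N(s),J_k(s)\big).
\]
Each step divides all jump rates by $2^N$ times the weight at level $k$. So $X_n^N$ is the dynamics~\eqref{eq:rates}.

Write $\MM^N_{k,\varsigma}(ds)=2^N\ind\{J_k(s)=\varsigma\}\,ds$. This measure has mean $ds$. Let $\MM$ be the random measure with an independent exponential mass of mean one at each point of a Poisson process of rate one.

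\begin{lemma}\label{lem:cube}
For any fixed number of distinct sites $\varsigma$, which may depend on $N$, the measures $\MM^N_{k,\varsigma}$ converge jointly in distribution, for the vague topology, to independent copies of $\MM$.
\end{lemma}

\begin{proof}
The transition probabilities of $J_k$ satisfy
\[
2^Np_s(\varsigma,\varsigma')=\prod_{i=1}^N\big(1+\varsigma_i\varsigma_i'\,e^{-2^{N+1}s/N}\big).
\]
For $s\ge N^22^{-N}$ this equals $1+o(1)$ uniformly, with a difference whose integral tends to $0$. The integral of $2^Np_s-1$ over $(0,\infty)$ equals
\[
2^{-N}\sum_{j\ge1}\binom Nj\frac N{2j}\to1\qquad\text{or}\qquad2^{-N}\sum_{j\ge1}\binom Nj\Big(1-\frac{2j}N\Big)\frac N{2j}\to0,
\]
according as the two sites are equal or adjacent. For more distant sites, $p_s$ is smaller than for adjacent ones. Hence $2^Np_s(\varsigma,\varsigma')\,ds$ converges vaguely on $[0,\infty)$ to $ds+\ind\{\varsigma=\varsigma'\}\delta_0$.

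By the Markov property, a joint moment of the measures, tested against continuous functions of compact support, is a sum over time orderings of integrals of products of these kernels. In the limit it becomes a sum over partitions of the factors into groups with a common site. A group with test functions $f_1,\dots,f_j$ contributes $j!\int f_1\cdots f_j\,ds$. These are the joint moments of independent copies of $\MM$, and they determine the law.
\end{proof}

\begin{proposition}\label{prop:spin}
For fixed $n$, as $N\to\infty$, the labeled process $X_n^N$ converges in distribution to $X_n$, for local convergence of paths in Lebesgue measure.
\end{proposition}

\begin{proof}
Let $\theta_k^N=\Xi_k^N\circ\dots\circ\Xi_1^N$, with $\theta_0^N$ the identity. We show by induction on $k$ that $X_k^N$ converges jointly with the values of $\theta_k^N$ at the integers. The case $k=0$ is trivial.

The $k$ level K process $X_k$ is obtained from $X_{k-1}$ through the measures
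\[
\Theta_{vi}(ds)=\gamma(vi)\,\ind\{X_{k-1}(s)=v\}\,\MM_{vi}(ds),\qquad|v|=k-1,
\]
where the $\MM_{vi}$ are independent copies of $\MM$. Its clock is $\Xi_k(s)=\sum_w\Theta_w([0,s])$, and an atom of $\Theta_w$ at $s$ produces a visit to $w$ during $[\Xi_k(s-),\Xi_k(s))$. Let $\theta_k=\Xi_k\circ\dots\circ\Xi_1$. The process $X_k^N$ arises in the same way from
\[
\Theta^N_{vi}(ds)=\gamma^N(vi)\,\ind\{X^N_{k-1}(s)=v\}\,\MM^N_{k,\varsigma(vi)}(ds).
\]

Any finite collection of the sites $\varsigma(vi)$ is distinct with probability tending to one. These sites and $J_k$ are independent of the labeled process $X_{k-1}^N$. By the induction hypothesis and Lemma~\ref{lem:cube}, we may couple so that $X_{k-1}^N$, the values of $\theta^N_{k-1}$ and the measures $\MM^N_{k,\varsigma(vi)}$ converge almost surely, keeping this independence.

Since $\MM^N$ has mean $ds$, replacing $X^N_{k-1}$ by $X_{k-1}$ changes $\Theta^N_{vi}$ by $o(1)$ in probability, in total variation on bounded intervals. The boundary of $\{X_{k-1}=v\}$ is locally finite and almost surely carries no atom of $\MM_{vi}$. So $\Theta^N_w\to\Theta_w$ vaguely, in probability, for every $w$.

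By stationarity and induction, $\Theta^N_w([0,\theta^N_{k-1}(r)])$ has mean $r\bar\gamma^N(w)$. The weights converge in $\ell^1$, so the labels $w$ outside a large finite set contribute a uniformly small mass. Also $\theta_{k-1}(r)\to\infty$ as $r\to\infty$. Hence $\Xi^N_k\to\Xi_k$ at continuity points, in probability. Almost surely each $\theta_{k-1}(r)$, $r\in\sN_*$, is such a point, so $\theta^N_k(r)\to\theta_k(r)$.

The measures $\Theta_w$ are purely atomic and have no common atoms. In a small neighborhood of an atom of $\Theta_w$, all but a small part of the mass of $\sum_{w'}\Theta^N_{w'}$ therefore belongs to $\Theta^N_w$. Thus $X_k^N=w$ on all but a small part of the corresponding visit. Finitely many visits cover all but an arbitrarily small part of $[0,\theta_k(r)]$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Fix $n$ and two labels $x,y$. The corresponding configurations agree in their first $nQ_n(x,y)$ blocks. In each later block they are independent uniform sites, conditioned to differ in the first such block. So their spin overlap tends to $Q_n(x,y)$ in probability as $N\to\infty$.

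By Proposition~\ref{prop:spin}, the spin overlaps at the times $t_nU_i$ then converge to those of $X_n$, jointly with the $U_i$. By the $\ell^1$ convergence of the weights, the spin overlaps of Gibbs samples converge to the overlaps of the $n$ level Ruelle cascade. Choose $N_0(n)$ so that for $N\ge N_0(n)$ both errors are at most $1/n$, in a fixed metric for weak convergence of arrays.

Now let $n\to\infty$. Theorem~\ref{thm:emp} gives the first claim, and Theorem~\ref{thm:conv}, integrated over the $U_i$, gives the second. The third follows from the continuity of~\eqref{eq:eppf} in the exponents.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} Aizenman, M.; Contucci, P.~(1998)\\
On the stability of the quenched state in mean-field spin-glass models\\
{\em J.~Stat.~Phys.}~{\bf 92}, 765--783

\bibitem{bas} Basdevant, A.-L.~(2006)\\
Ruelle's probability cascades seen as a fragmentation process\\
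{\em Markov Process.~Related Fields}~{\bf 12}, 447--474

\bibitem{bs} Bolthausen, E.; Sznitman, A.-S.~(1998)\\
On Ruelle's probability cascades and an abstract cavity method\\
{\em Comm.~Math.~Phys.}~{\bf 197}, 247--276

\bibitem{bd} Bouchaud, J.-P.; Dean, D.S.~(1995)\\
Aging on Parisi's tree\\
{\em J.~Phys.~I France}~{\bf 5}, 265--286

\bibitem{bk} Bovier, A.; Kurkova, I.~(2004)\\
Derrida's generalised random energy models 1: models with finitely many hierarchies\\
{\em Ann.~Inst.~H.~Poincar\'e Probab.~Statist.}~{\bf 40}, 439--480

\bibitem{ck} Cugliandolo, L.F.; Kurchan, J.~(1994)\\
On the out-of-equilibrium relaxation of the Sherrington-Kirkpatrick model\\
{\em J.~Phys.~A}~{\bf 27}, 5749--5772

\bibitem{der} Derrida, B.~(1985)\\
A generalization of the random energy model which includes correlations between energies\\
{\em J.~Physique Lett.}~{\bf 46}, L401--L407

\bibitem{fgg} Fontes, L.R.G.; Gava, R.J.; Gayrard, V.~(2014)\\
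The K-process on a tree as a scaling limit of the GREM-like trap model\\
{\em Ann.~Appl.~Probab.}~{\bf 24}, 857--897

\bibitem{fg} Fontes, L.R.; Gayrard, V.~(2019)\\
Asymptotic behavior and aging of a low temperature cascading 2-GREM dynamics at extreme time scales\\
{\em Electron.~J.~Probab.}~{\bf 24}; arXiv:1801.08832

\bibitem{fh} Fontes, L.R.; Hern\'andez, A.~(2025)\\
Scaling limits of the Bouchaud and Dean trap model on Parisi's tree in ergodic and aging time scales\\
arXiv:2505.20083

\bibitem{fm} Fontes, L.R.G.; Mathieu, P.~(2008)\\
K-processes, scaling limit and aging for the trap model in the complete graph\\
{\em Ann.~Probab.}~{\bf 36}, 1322--1358

\bibitem{fp} Fontes, L.R.; Peixoto, G.R.C.~(2014)\\
GREM-like K processes on trees with infinite depth\\
arXiv:1412.4291

\bibitem{gg} Gayrard, V.; G\"un, O.~(2016)\\
Aging in the GREM-like trap model\\
{\em Markov Process.~Related Fields}~{\bf 22}; arXiv:1501.02986

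\bibitem{pan} Panchenko, D.~(2013)\\
The Sherrington-Kirkpatrick model\\
{\em Springer}

\bibitem{pit} Pitman, J.~(2006)\\
Combinatorial stochastic processes\\
Lecture Notes in Mathematics {\bf 1875}, {\em Springer}

\bibitem{py} Pitman, J.; Yor, M.~(1992)\\
Arcsine laws and interval partitions derived from a stable subordinator\\
{\em Proc.~London Math.~Soc.}~{\bf 65}, 326--356

\bibitem{rue} Ruelle, D.~(1987)\\
A mathematical reformulation of Derrida's REM and GREM\\
{\em Comm.~Math.~Phys.}~{\bf 108}, 225--239

\bibitem{sn} Sasaki, M.; Nemoto, K.~(2000)\\
Analysis on aging in the generalized random energy model\\
{\em J.~Phys.~Soc.~Jpn.}~{\bf 69}, 3045--3050

\bibitem{som} Sompolinsky, H.~(1981)\\
Time-dependent order parameters in spin-glasses\\
{\em Phys.~Rev.~Lett.}~{\bf 47}, 935--938

\end{thebibliography}

\end{document}
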